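\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the end-point weighted estimate]
{A short proof of the end-point weighted gradient estimate for
quasilinear equations in Reifenberg flat domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
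We give a short proof of the theorem of Adimurthi and Phuc on weighted
Lorentz bounds for gradients of solutions to equations of $p$-Laplace type,
including the end-point case of $A_1$ weights at the natural exponent.
The proof decomposes the level sets of the weight rather than those of the
gradient, and needs no local estimate below the natural exponent.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a simple proof of the inequality
\begin{equation}\label{A1}
\int_\Om|\nabla u|^p w\,dx\le C\int_\Om|\bff|^p w\,dx,\qquad w\in A_1,
\end{equation}
and of its extension to weighted Lorentz spaces, both due to Adimurthi and
Phuc \cite{AP}. Here $1<p<\infty$, $\Om\subset\RR^n$ is a bounded domain, and
$u$ solves
\begin{equation}\label{pde}
\left\{\begin{array}{rcll}
\dv\cA(x,\nabla u)&=&\dv(|\bff|^{p-2}\bff)&\text{in }\Om,\\
u&=&0&\text{on }\partial\Om.
\end{array}\right.
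\end{equation}
All equations are understood in the sense of distributions.

Our standing assumptions are those of \cite{AP}. The map
$\cA:\RR^n\times\RR^n\to\RR^n$ is a Carath\'eodory function, of class $C^1$ in
$\xi\ne0$, with $\cA(x,0)=0$. There are $\Lambda_0,\Lambda_1>0$ such that, for
a.e.\ $x$ and all $(\xi,\zeta)\ne(0,0)$,
\begin{align}
\langle\cA(x,\xi)-\cA(x,\zeta),\xi-\zeta\rangle
&\ge\Lambda_0(|\xi|^2+|\zeta|^2)^{\frac{p-2}2}|\xi-\zeta|^2,\label{mono}\\
|\cA(x,\xi)-\cA(x,\zeta)|
&\le\Lambda_1(|\xi|^2+|\zeta|^2)^{\frac{p-2}2}|\xi-\zeta|.\label{cont}
\end{align}
In particular $\langle\cA(x,\xi),\xi\rangle\ge\Lambda_0|\xi|^p$ and
$|\cA(x,\xi)|\le\Lambda_1|\xi|^{p-1}$. The next two definitions measure the
roughness of $\cA$ in $x$ and the roughness of $\partial\Om$.

\begin{definition}
For a ball $B$ put $\overline{\cA}_B(\xi)=\fint_B\cA(x,\xi)\,dx$ and
\[
\Upsilon(\cA,B)(x)=\sup_{\xi\ne0}
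\frac{|\cA(x,\xi)-\overline{\cA}_B(\xi)|}{|\xi|^{p-1}}.
\]
We write $[\cA]_\tau^{R_0}$ for the supremum of
$(\fint_B\Upsilon(\cA,B)^\tau dx)^{1/\tau}$ over all balls of radius at most
$R_0$.
\end{definition}

\begin{definition}\label{flat}
The domain $\Om$ is \emph{$(\gamma,R_0)$-Reifenberg flat} if to each
$x_0\in\partial\Om$ and $0<r\le R_0$ there corresponds a unit vector $\nu$ with
\[
B_r(x_0)\cap\{\langle x-x_0,\nu\rangle>\gamma r\}\subset B_r(x_0)\cap\Om
\subset\{\langle x-x_0,\nu\rangle>-\gamma r\}.
\]
\end{definition}

A weight $w$ belongs to $A_s$, $1<s<\infty$, if
\[
[w]_s=\sup_B\Big(\fint_Bw\,dx\Big)
\Big(\fint_Bw^{-\frac1{s-1}}dx\Big)^{s-1}<\infty,
\]
where $B$ ranges over all balls. For $s=1$ the second factor is replaced by
$\|1/w\|_{L^\infty(B)}$. Note that $[w]_s$ is nonincreasing in $s$. Write
$w(E)=\int_Ew\,dx$. Every $A_s$ weight satisfies
$w(E)\le\Xi_0(|E|/|B|)^{\Xi_1}w(B)$ for measurable $E\subset B$, with some
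$\Xi_0,\Xi_1>0$. As in \cite{AP}, dependence on $[w]_\infty$ means dependence
on such a pair of constants.

Let $\cM$ be the uncentered Hardy--Littlewood maximal operator over open balls.
It is of weak type $(1,1)$ with constant $3^n$. We use three textbook facts
about weights; see \cite[Chapter 7]{Gra}.

\begin{lemma}\label{weights}
{\rm(a) (Muckenhoupt)} If $1<s<\infty$ and $w\in A_s$, then
$\int(\cM g)^sw\,dx\le C\int|g|^sw\,dx$. The constant depends only on $n$, a
bound for $[w]_s$, and a compact subinterval of $(1,\infty)$ containing $s$.

{\rm(b) (Coifman--Rochberg)} If $0<\theta<1$ and $0\not\equiv h\in L^1(\RR^n)$,
then $[(\cM h)^\theta]_1\le C(n,\theta)$.

{\rm(c) (Reverse H\"older inequality)} If $w\in A_s$, there is an integer
$m\ge1$ with
\[
\Big(\fint_Bw^{\frac{m+1}m}dx\Big)^{\frac m{m+1}}\le m\fint_Bw\,dx
\quad\text{for all balls }B.
\]
The least such integer, $m(w)$, is bounded in terms of $n$ and $[w]_\infty$,
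and also in terms of $n$, $s$ and a bound for $[w]_s$.
\end{lemma}

For $0<q,t<\infty$ the weighted Lorentz quasinorm is
\[
\|g\|_{L_w(q,t)(\Om)}=\Big(q\int_0^\infty\lambda^t\,
w(\{x\in\Om:|g(x)|>\lambda\})^{\frac tq}\frac{d\lambda}\lambda\Big)^{\frac1t},
\]
and for $t=\infty$ it is
$\sup_{\lambda>0}\lambda\,w(\{x\in\Om:|g(x)|>\lambda\})^{1/q}$.
The result to be proved is \cite[Theorem 1.5]{AP}.

\begin{theorem}\label{main}
Let $q\ge p$, $0<t\le\infty$ and $w\in A_{q/p}$. There is
$\gamma=\gamma(n,p,\Lambda_0,\Lambda_1,q,[w]_\infty)>0$ with the following
property. If $\Om$ is $(\gamma,R_0)$-Reifenberg flat and
$[\cA]_1^{R_0}\le\gamma$, then every solution $u\in W_0^{1,p}(\Om)$ of
\eqref{pde} satisfies
\[
\|\nabla u\|_{L_w(q,t)(\Om)}\le C\|\bff\|_{L_w(q,t)(\Om)},
\]
with $C=C(n,p,\Lambda_0,\Lambda_1,q,t,[w]_{q/p},\diam(\Om)/R_0)$.
\end{theorem}

\begin{remark}
The hypothesis in \cite{AP} is $[\cA]_\tau^{R_0}\le\gamma$ for a certain
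$\tau>1$. It implies ours, because $[\cA]_1^{R_0}\le[\cA]_\tau^{R_0}$.
Inequality \eqref{A1} is the case $q=t=p$.
\end{remark}

For $q>p$, estimates of this kind go back to Phuc \cite{Ph1}, Mengesha and Phuc
\cite{MP}, and Byun and Ryu \cite{BR}. The usual method, due to Caffarelli and
Peral \cite{CP}, bounds $\cM(|\nabla u|^p)$ by $\cM(|\bff|^p)$. It misses $q=p$
because $\cM$ is unbounded on $L^1$. Adimurthi and Phuc overcome this by running
the whole method at an exponent $p-\delta$. That requires existence, higher
integrability and comparison theorems for very weak solutions, in the interior
and at the boundary, which they take from \cite{IS,AP0}. A chain of comparison
problems, a weighted covering lemma and an iteration then complete the argument.
The parabolic version \cite{AB} follows the same plan, and we know of no other
proof of the end-point case under the present hypotheses. For linear equations
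see also \cite{AMP}, and for an approach to weighted bounds by sparse domination
see \cite{SWW}.

Our proof uses none of that local theory of very weak solutions, no higher
integrability of gradients, and no iteration. The only regularity theorem we
quote is the classical gradient bound for $\dv a(\nabla V)=0$ in a ball or a
half ball, on which \cite{AP} also rests. There are three steps.

First we prove a weighted energy inequality at the exponent $p$, for the weights
$W=(\cM h)^\theta$ with $0<\theta<1$. The set $\{\cM h>Ks\}$ fills only a
fraction $O(1/K)$ of each Whitney ball of $\{\cM h>s\}$. A compactness lemma
shows that, up to the data, it then carries only a fraction $O(1/K)$ of the
energy. The weight grows by the smaller factor $K^\theta$ from one level to the
other, so the estimate closes. This step already gives \eqref{A1}.

Second, we lower the exponent to $p-\delta$ by applying the energy inequality to
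the global Lipschitz truncations of $u$. For this purpose the first step is
carried out for $L$-Lipschitz solutions of $\dv\cA(x,\nabla v)=\dv F$, and the
datum is measured by $\min\{|F|^{p'},L|F|\}$ instead of $|F|^{p'}$.
Third, a suitable choice of $h$ gives Theorem \ref{main} for all $q$ and $t$ at
once.

Several devices are borrowed. Comparison with a flat problem by compactness is
in the tradition of \cite{CP,BW,Ph2}. Lipschitz truncation is due to Acerbi and
Fusco \cite{AF}, and integration over the truncation level is the method of
Lewis \cite{Lew}. The closest precedent for our first step is the work of
Bul\'{\i}\v{c}ek and Schwarzacher \cite{BS}. They use Whitney decompositions of
$\{\cM h>s\}$ to build test functions, and obtain estimates with the weights
$(\cM h)^{-\varepsilon}$ for small $\varepsilon>0$. The third step combines the
duality argument associated with inequalities of C\'ordoba--Fefferman type
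\cite{CF} with the splitting used in the Marcinkiewicz interpolation theorem.

\medskip
\noindent{\bf Notation.} We write $s'=s/(s-1)$ and $B_r=B_r(0)$, and $\kappa B$
is the concentric dilate of a ball $B$. Solutions and data are extended by zero
outside $\Om$. Integrals with no domain shown are over $\RR^n$, and $dx$ is
usually omitted.

\section{Local estimates}

\subsection{Lipschitz solutions}
In this section we consider $v$, $F$ and $L>0$ such that
\begin{equation}\label{setting}
\begin{gathered}
v\text{ is $L$-Lipschitz on }\RR^n,\qquad v=0\text{ outside }\Om,\qquad
F\in L^1(\Om,\RR^n),\\
\dv\cA(x,\nabla v)=\dv F\quad\text{in }\Om,
\end{gathered}
\end{equation}
and we put
\[
\mu=\min\{|F|^{p'},L|F|\}.
\]
Any Lipschitz function $\phi$ vanishing outside $\Om$ is an admissible test
function. Indeed, $\operatorname{sgn}(\phi)(|\phi|-1/j)_+$ has compact support
in $\Om$, so it is admissible by mollification, and its gradient tends to
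$\nabla\phi$ boundedly a.e.\ as $j\to\infty$. Since $|F|\le\mu^{1/p'}+\mu/L$, we
obtain
\begin{equation}\label{test}
\Big|\int\langle\cA(x,\nabla v),\nabla\phi\rangle\Big|
\le\int\Big(\mu^{1/p'}+\frac\mu L\Big)|\nabla\phi|.
\end{equation}
The choice $\phi=v$ and Young's inequality give
\begin{equation}\label{energy}
\int|\nabla v|^p\le C(p,\Lambda_0)\int\mu.
\end{equation}

We also record the usual consequence of \eqref{mono} and H\"older's inequality.
If $\bar p=\max\{p,2\}$, then for vector fields $G_1,G_2\in L^p(D)$, with norms
taken in $L^p(D)$,
\begin{equation}\label{strong}
\|G_1-G_2\|^{\bar p}\le C(\|G_1\|+\|G_2\|)^{\bar p-p}
\int_D\langle\cA(x,G_1)-\cA(x,G_2),G_1-G_2\rangle,
\end{equation}
where $C=C(p,\Lambda_0)$.

\subsection{Interior and boundary estimates}
The following gradient bound is classical.

\begin{theorem}[\cite{DiB,Tol,Lie}]\label{lip}
Let $a=a(\xi)$ be independent of $x$ and satisfy the standing assumptions on
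$\cA$. Let $H$ be an open half-space, possibly containing $B_2$. If
$V\in W^{1,p}(B_2)$ vanishes a.e.\ in $B_2\setminus H$ and
$\dv a(\nabla V)=0$ in $B_2\cap H$, then
\[
\|\nabla V\|_{L^\infty(B_1)}^p\le N\fint_{B_2}|\nabla V|^p,
\qquad N=N(n,p,\Lambda_0,\Lambda_1).
\]
\end{theorem}

The bound is usually stated for balls \cite{DiB,Tol}, and for half balls with
zero data on the flat part \cite{Lie}. To get the form above near
$x\in B_1\cap H$, use the ball $B_{1/4}(x)$ if it lies in $H$. Otherwise use the
half ball $B_{1/2}(y)\cap H$, where $y$ is the point of $\partial H$ nearest to
$x$.

The next lemma is our only local estimate. It says that a small part of a ball
carries a proportionally small part of the energy. Interior and boundary balls
are treated together.

\begin{lemma}\label{local}
For each $\epsilon>0$ there is
$\gamma=\gamma(n,p,\Lambda_0,\Lambda_1,\epsilon)\in(0,1/2]$ with the following
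property. Assume that $\Om$ is $(\gamma,R_0)$-Reifenberg flat,
$[\cA]_1^{R_0}\le\gamma$, and \eqref{setting} holds. If $B$ is a ball of radius
at most $R_0/4$ and $E\subset B$ is measurable with $|E|\le\epsilon|B|$, then
\[
\int_E|\nabla v|^p\le N\epsilon\int_{2B}|\nabla v|^p+\frac1\gamma\int_{2B}\mu .
\]
\end{lemma}

\begin{proof}
For $x_0\in\RR^n$ and $r,\kappa>0$, the statement is invariant under replacing
$v$, $\cA$, $F$, $L$, $R_0$ by
\[
\frac{v(x_0+rx)}{\kappa r},\quad
\frac{\cA(x_0+rx,\kappa\xi)}{\kappa^{p-1}},\quad
\frac{F(x_0+rx)}{\kappa^{p-1}},\quad\frac L\kappa,\quad\frac{R_0}r.
\]
Suppose that it fails for $\gamma=1/k$, $k=2,3,\dots$. Then there are
counterexamples, indexed by $k$, with $B=B_1$, $R_0=4$ and
\begin{equation}\label{contra}
\fint_{B_2}|\nabla v_k|^p=1,\qquad
\int_{E_k}|\nabla v_k|^p>N\epsilon|B_2|+k\int_{B_2}\mu_k.
\end{equation}
In particular $L_k\ge1$ and $\int_{B_2}\mu_k\to0$. We pass to subsequences
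freely.

\smallskip
\emph{The limit objects.} The ball $B_2$ meets $\Om_k$. So either
$B_2\subset\Om_k$, or $B_2$ contains a point $x_k\in\partial\Om_k$ and
Definition \ref{flat} applies in $B_4(x_k)\supset B_2$. In the second case we
may assume that $x_k$ and the unit vectors $\nu_k$ converge. In both cases we
get an open half-space $H$ such that each compact subset of $D=B_2\cap H$ lies
in $\Om_k$ for large $k$, and each compact subset of
$B_2\setminus\overline H$ lies outside $\Om_k$ for large $k$.

If $D=B_2$, let $z_k=v_k-\fint_{B_2}v_k$. Otherwise let $z_k=v_k$, which
vanishes on a fixed ball in $B_2$ for large $k$. Either way $|z_k|\le4L_k$ on
$B_2$, and $z_k$ is bounded in $W^{1,p}(B_2)$ by Poincar\'e's inequality. Hence
$z_k\to V$ weakly in $W^{1,p}(B_2)$ and strongly in $L^p(B_2)$, where $V=0$
a.e.\ in $B_2\setminus H$ and $\fint_{B_2}|\nabla V|^p\le1$.

The averages $a_k=\overline{(\cA_k)}_{B_2}$ satisfy the standing assumptions. By
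\eqref{cont} and the Arzel\`a--Ascoli theorem they converge locally uniformly to
a field $a$. Also $\Upsilon(\cA_k,B_2)\to0$ in $L^1(B_2)$ and a.e. By dominated
convergence, for each fixed $G\in L^p(B_2,\RR^n)$,
\begin{equation}\label{coeff}
a_k(G)\to a(G)\quad\text{and}\quad\cA_k(x,G)\to a(G)\quad\text{in }L^{p'}(B_2).
\end{equation}

\smallskip
\emph{Strong convergence.} Fix $0\le\eta\in C_c^\infty(B_2)$ and
$\psi\in C_c^\infty(D)$. For large $k$ the function $\phi_k=\eta z_k-\psi$
vanishes outside $\Om_k\cap B_2$. Moreover $\|\nabla\phi_k\|_{L^p}\le C$ and
$|\nabla\phi_k|\le CL_k$, with $C$ independent of $k$. So \eqref{test} gives
\begin{equation}\label{limit}
\int_{B_2}\langle\cA_k(x,\nabla v_k),\nabla(\eta z_k-\psi)\rangle\to0.
\end{equation}
As $\cA_k(x,\nabla v_k)$ is bounded in $L^{p'}(B_2)$, this extends by density to
all $\psi\in W_0^{1,p}(D)$. Now $\eta V\in W_0^{1,p}(D)$, as one sees by
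translating it into $H$ and mollifying. Taking $\psi=\eta V$ and using
$z_k\to V$ in $L^p$, we find
\[
\int_{B_2}\eta\,\langle\cA_k(x,\nabla v_k),\nabla v_k-\nabla V\rangle\to0.
\]
The same holds with $\cA_k(x,\nabla V)$ in place of $\cA_k(x,\nabla v_k)$, by
\eqref{coeff} and weak convergence. Subtracting and using \eqref{strong}, we get
$\nabla v_k\to\nabla V$ in $L^p_{\rm loc}(B_2)$. By \eqref{cont} and
\eqref{coeff} it follows that $\cA_k(x,\nabla v_k)\to a(\nabla V)$ in
$L^{p'}_{\rm loc}(B_2)$. Thus \eqref{limit} with $\eta=0$ shows that
$\dv a(\nabla V)=0$ in $D$.

\smallskip
\emph{The contradiction.} The field $a$ need not be $C^1$ away from the origin,
so we apply Theorem \ref{lip} to the solutions $V_k\in V+W_0^{1,p}(D)$ of
$\dv a_k(\nabla V_k)=0$ in $D$. They satisfy
\[
\int_D\langle a_k(\nabla V_k)-a_k(\nabla V),\nabla V_k-\nabla V\rangle
=\int_D\langle a(\nabla V)-a_k(\nabla V),\nabla V_k-\nabla V\rangle,
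\]
so $\nabla V_k\to\nabla V$ in $L^p(B_2)$ by \eqref{strong} and \eqref{coeff}.
Therefore $|\nabla V|^p\le N$ a.e.\ in $B_1$, and
\[
\limsup_{k\to\infty}\int_{E_k}|\nabla v_k|^p
=\limsup_{k\to\infty}\int_{E_k}|\nabla V|^p\le N\epsilon|B_1|.
\]
This contradicts \eqref{contra}.
\end{proof}

\section{Weighted estimates}

Summing Lemma \ref{local} over Whitney balls of the level sets of the weight
gives a weighted form of \eqref{energy}.

\begin{proposition}\label{wenergy}
For each $0<\theta<1$ there is
$\gamma=\gamma(n,p,\Lambda_0,\Lambda_1,\theta)\in(0,1/2]$ with the following
property. Assume that $\Om$ is $(\gamma,R_0)$-Reifenberg flat,
$[\cA]_1^{R_0}\le\gamma$, and \eqref{setting} holds. If $W=(\cM h)^\theta$ with
$0\le h\in L^1\cap L^\infty(\RR^n)$, then
\[
\int|\nabla v|^pW\le C\int\min\{|F|^{p'},L|F|\}\,W,
\]
where $C=C(n,p,\Lambda_0,\Lambda_1,\theta,\diam(\Om)/R_0)$.
\end{proposition}

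\begin{proof}
We may assume $h\not\equiv0$. Let $K\ge15^n$ be a number to be fixed below, and
take $\gamma$ from Lemma \ref{local} with $\epsilon=15^n/K$.

We first remove the restriction on the radius in that lemma. Let $B^*$ be a ball
of radius $\diam(\Om)+R_0$ centered in $\Om$, and put
\[
g=\frac\mu\gamma+\frac{\chi_{B^*}}{|B_{R_0/4}|}\int|\nabla v|^p.
\]
If a ball $B$ of radius greater than $R_0/4$ meets $\Om$, then $2B\cap B^*$
contains a ball of radius $R_0/4$, so $\int_{2B}g\ge\int|\nabla v|^p$. Hence for
\emph{every} ball $B$,
\begin{equation}\label{allballs}
\int_E|\nabla v|^p\le N\epsilon\int_{2B}|\nabla v|^p+\int_{2B}g
\qquad\text{if }E\subset B,\ |E|\le\epsilon|B|.
\end{equation}
By Lemma \ref{weights}(b), $\fint_{B^*}W\le CW$ a.e.\ in $\Om$. Together with
\eqref{energy} this gives
\begin{equation}\label{gW}
\int gW\le C\int\mu W.
\end{equation}

For $s>0$ the set $O_s=\{\cM h>s\}$ is open and has finite measure. Cover it by
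Whitney balls. This is a countable family of balls $B$ such that
$2B\subset O_s$, $5B\not\subset O_s$, and no point lies in more than $c_n$ of
the balls $2B$. (Apply Vitali's $5r$-covering lemma to the balls with center
$x\in O_s$ and radius $\dist(x,\partial O_s)/20$.)

Let $B$ be one of these balls, let $r$ be its radius, and pick
$z\in5B\setminus O_s$. If a ball $B'$ meets $B$ and has radius at least $r/2$,
then $z\in13B'$, and so $\fint_{B'}h\le13^ns\le Ks$. Any smaller ball that meets
$B$ lies in $5B$. Consequently
\[
|B\cap O_{Ks}|\le|\{\cM(h\chi_{5B})>Ks\}|\le\frac{3^n}{Ks}\int_{5B}h
\le\frac{15^n}K|B|=\epsilon|B|.
\]
Apply \eqref{allballs} with $E=B\cap O_{Ks}$ and sum over the Whitney balls:
\[
\int_{O_{Ks}}|\nabla v|^p\le\frac{15^nc_nN}K\int_{O_s}|\nabla v|^p
+c_n\int_{O_s}g.
\]
Now multiply by $\theta s^{\theta-1}$ and integrate over $s>0$. By Fubini's
theorem,
\[
\frac1{K^\theta}\int|\nabla v|^pW\le\frac{15^nc_nN}K\int|\nabla v|^pW
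+c_n\int gW.
\]
These integrals are finite. Since $\theta<1$, we can fix $K$ so that
$15^nc_nNK^{\theta-1}\le1/2$. The first term on the right is then absorbed, and
\eqref{gW} completes the proof.
\end{proof}

\begin{remark}
If only \eqref{A1} is wanted, one can stop here. The two proofs above also apply
to $v=u\in W_0^{1,p}(\Om)$ with $L=\infty$ and $\mu=|\bff|^p\in L^1$, the test
functions now lying in $W_0^{1,p}(\Om)$. For $w\in A_1$ take $m=m(w)$,
$\theta=m/(m+1)$ and $h=\min\{w,j\}^{1/\theta}\chi_\Om$. Then
$\min\{w,j\}\le W\le m[w]_1w$ a.e.\ in $\Om$, and letting $j\to\infty$ gives
\eqref{A1}.
\end{remark}

To reach all Lorentz spaces we lower the exponent slightly. We use the standard
Lipschitz truncation \cite{AF,Lew}, whose short proof is recalled in the
Appendix.

\begin{lemma}\label{trunc}
Let $\Om$ be $(1/2,R_0)$-Reifenberg flat, $u\in W_0^{1,1}(\Om)$ and $\lambda>0$.
There is a $c\lambda$-Lipschitz function $u_\lambda$ on $\RR^n$, vanishing
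outside $\Om$, such that $\nabla u_\lambda=\nabla u$ a.e.\ on
$\{\cM(|\nabla u|)\le\lambda\}$. Here $c=c(n,\diam(\Om)/R_0)$.
\end{lemma}

\begin{theorem}\label{below}
Let $0<\theta<1$, and let $\gamma$, $\Om$ and $\cA$ be as in Proposition
\ref{wenergy}. There are $0<\delta\le\frac12\min\{1,p-1\}$ and $C$, depending
only on $n,p,\Lambda_0,\Lambda_1,\theta$ and $\diam(\Om)/R_0$, such that every
solution $u\in W_0^{1,p-\delta}(\Om)$ of \eqref{pde} satisfies
\[
\int|\nabla u|^{p-\delta}(\cM h)^\theta\le C\int|\bff|^{p-\delta}(\cM h)^\theta
\qquad\text{for all }0\le h\in L^1(\RR^n).
\]
\end{theorem}

\begin{proof}
Let $0<\delta\le\frac12\min\{1,p-1\}$. No constant below depends on $\delta$.
By monotone convergence we may assume that $h$ is bounded. We may also assume
that $u\not\equiv0$, $h\not\equiv0$, and that the right-hand side is finite. The
weight $W=(\cM h)^\theta$ has a positive lower bound on $\Om$, so
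$|\bff|^{p-1}\in L^1(\Om)$.

Put $U=\cM(|\nabla u|)$. The truncation $v=u_\lambda$ satisfies \eqref{setting}
with $L=c\lambda$ and
\[
F=|\bff|^{p-2}\bff+\cA(x,\nabla u_\lambda)-\cA(x,\nabla u).
\]
Almost everywhere, $|F|=|\bff|^{p-1}$ on $\{U\le\lambda\}$, while
$|F|\le|\bff|^{p-1}\chi_{\{|\bff|>\lambda\}}+CU^{p-1}$ on $\{U>\lambda\}$. Thus
Proposition \ref{wenergy} gives
\[
\int_{\{U\le\lambda\}}|\nabla u|^pW
\le C\int\min\{|\bff|^p,\lambda|\bff|^{p-1}\}W
+C\lambda\int_{\{U>\lambda\}}U^{p-1}W.
\]
Multiply by $\delta\lambda^{-1-\delta}$ and integrate over $\lambda>0$:
\[
\int|\nabla u|^pU^{-\delta}W\le\frac C{1-\delta}\int|\bff|^{p-\delta}W
+\frac{C\delta}{1-\delta}\int U^{p-\delta}W.
\]
Young's inequality gives
$|\nabla u|^{p-\delta}\le|\nabla u|^pU^{-\delta}+\delta U^{p-\delta}$, and Lemma
\ref{weights}(a),(b) gives
$\int U^{p-\delta}W\le C\int|\nabla u|^{p-\delta}W$. Hence
\[
\int|\nabla u|^{p-\delta}W\le C\int|\bff|^{p-\delta}W
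+C\delta\int|\nabla u|^{p-\delta}W.
\]
The left-hand side is finite because $W$ is bounded. It remains to choose
$\delta$ with $C\delta\le1/2$.
\end{proof}

The main theorem now follows by choosing $h$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $m=m(w)$ and $\theta=1-\frac1{q(m+1)}$, and take $\gamma$ and $\delta$ from
Theorem \ref{below}. The number $\gamma$ depends only on
$n,p,\Lambda_0,\Lambda_1,q$ and $m$. The constants below depend on $w$ only
through $m$ and a bound for $[w]_{q/p}$. By Lemma \ref{weights}(c), either of
$[w]_\infty$ and $[w]_{q/p}$ leaves only finitely many possible values of $m$,
so the dependence is as stated.

Fix $\lambda>0$ and put
\[
E=\{x\in\Om:|\nabla u|>\lambda\},\qquad h=w^{1/\theta}\chi_E,\qquad
W=(\cM h)^\theta.
\]
Then $h\in L^1$ because $1/\theta\le(m+1)/m$, and $W\ge w$ a.e.\ on $E$. We
claim that for $q/p<\alpha\le q$ and all measurable $g\ge0$,
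\begin{equation}\label{dual}
\int gW\le C_\alpha\Big(\int g^\alpha w\Big)^{1/\alpha}w(E)^{1/\alpha'}.
\end{equation}
To see this let $\sigma=w^{1-\alpha'}$ and $\beta=\theta\alpha'$. We have
\[
\frac{\beta-1}{\alpha'-1}=1-\alpha(1-\theta)\ge\frac m{m+1}.
\]
So $\beta>1$, and by Lemma \ref{weights}(c), for every ball $B$,
\[
\Big(\fint_B\sigma\Big)\Big(\fint_Bw^{\frac{\alpha'-1}{\beta-1}}\Big)^{\beta-1}
\le\Big(\fint_B\sigma\Big)\Big(m\fint_Bw\Big)^{\alpha'-1}
\le(m[w]_\alpha)^{\alpha'-1}.
\]
Thus $[\sigma]_\beta\le(m[w]_{q/p})^{\alpha'-1}$, and Lemma \ref{weights}(a)
yields
\[
\int W^{\alpha'}\sigma=\int(\cM h)^\beta\sigma\le C\int h^\beta\sigma=Cw(E).
\]
Now \eqref{dual} follows from H\"older's inequality.

Put $r=p-\delta\in(1,p)$, $\alpha_0=\frac12(\frac qp+\frac qr)$ and
$\alpha_1=q$. Both $\alpha_i$ lie in $(q/p,q]$, and the exponents
$q_i=r\alpha_i$ satisfy $q_0<q<q_1$. Write $(|\bff|/\lambda)^r=g_0+g_1$, where
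$g_0$ and $g_1$ are the restrictions to $\{|\bff|>\lambda\}$ and
$\{|\bff|\le\lambda\}$. By Theorem \ref{below} and \eqref{dual},
\[
w(E)\le\lambda^{-r}\int|\nabla u|^rW\le C\int(g_0+g_1)W
\le C\sum_{i=0,1}\Big(\int g_i^{\alpha_i}w\Big)^{1/\alpha_i}w(E)^{1/\alpha_i'}.
\]
Since $w(E)<\infty$, Young's inequality gives
\[
w(\{|\nabla u|>\lambda\})
\le C\int_{\{|\bff|>\lambda\}}\Big(\frac{|\bff|}\lambda\Big)^{q_0}w
+C\int_{\{|\bff|\le\lambda\}}\Big(\frac{|\bff|}\lambda\Big)^{q_1}w.
\]

For $j\in\mathbb Z$ let $X_j=2^{jq}w(\{|\nabla u|>2^j\})$ and
$Y_j=2^{jq}w(\{|\bff|>2^j\})$. Take $\lambda=2^j$ and split the last two
integrals over the sets $\{2^i<|\bff|\le2^{i+1}\}$. This gives
\[
X_j\le C\sum_{i\in\mathbb Z}2^{-\kappa|i-j|}Y_i,\qquad
\kappa=\min\{q-q_0,q_1-q\}>0.
\]
Convolution with $(2^{-\kappa|j|})_j$ is bounded on $\ell^s(\mathbb Z)$ for all
$0<s\le\infty$. This follows from the triangle inequality if $s\ge1$, and from
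the subadditivity of $y\mapsto y^s$ if $s<1$. Hence
$\|X\|_{\ell^{t/q}}\le C\|Y\|_{\ell^{t/q}}$. As distribution functions are
monotone, these two quantities are comparable to
$\|\nabla u\|_{L_w(q,t)(\Om)}^q$ and $\|\bff\|_{L_w(q,t)(\Om)}^q$ respectively,
with constants depending only on $q$ and $t$. The theorem is proved.
\end{proof}

\begin{remark}
The auxiliary number $\delta$ depends on $\diam(\Om)/R_0$, but $\gamma$ does
not, so nothing is lost in Theorem \ref{main}. The companion results for very
weak solutions in \cite[Theorems 1.7 and 3.6]{AP} have a $\delta$ independent of
this ratio. They are neither used nor reproved here.
\end{remark}

\appendix
\section{Proof of Lemma \ref{trunc}}

The zero extension of $u$ lies in $W^{1,1}(\RR^n)$. Let $U=\cM(|\nabla u|)$, and
let $x$ be a Lebesgue point of $u$. Summing Poincar\'e's inequality over the
balls $B_{2^{-j}r}(x)$, $j\ge0$, gives
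\begin{equation}\label{point}
\fint_{B_r(x)}|u-u(x)|\le C(n)\,r\,U(x)\qquad\text{for all }r>0.
\end{equation}
If $y$ is another Lebesgue point and $r=|x-y|$, then $B_r(x)\subset B_{2r}(y)$.
So \eqref{point} at $x$ and at $y$ gives
\[
|u(x)-u(y)|\le C(n)\,|x-y|\,(U(x)+U(y)).
\]
Next suppose that $x\in\Om$, and let $d=\dist(x,\partial\Om)\le\diam(\Om)$. Use
Definition \ref{flat} at a nearest boundary point, with radius $\min\{d,R_0\}$.
It shows that $|B_{2d}(x)\setminus\Om|\ge\min\{d,R_0\}^n/C(n)$. Since $u$
vanishes on this set, \eqref{point} gives
\[
|u(x)|\le C(n,\diam(\Om)/R_0)\,d\,U(x).
\]

Let $S$ be the set of Lebesgue points $x\in\Om$ with $U(x)\le\lambda$. By the
last two estimates, the function equal to $u$ on $S$ and to $0$ on
$\RR^n\setminus\Om$ is $c\lambda$-Lipschitz. Let $u_\lambda$ be its McShane
extension to $\RR^n$, which has the same Lipschitz constant. The gradients of
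two Sobolev functions agree a.e.\ on the set where the functions agree, so
$u_\lambda$ has the required properties. \qed

\end{document}
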